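\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Hydrodynamic Chains of the Even Pfaff Hierarchy and the Thermodynamic Limit of the Symmetric Matrix Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Benassi, Dell'Atti and Moro that every flow of the reduced even Pfaff Hierarchy has a hydrodynamic chain as its continuum limit. The matrix of the $m$-th chain is an explicit polynomial of degree $m$ in the matrix of the first. All the chains are diagonalisable and Hamiltonian, and have common reductions in any number of Riemann invariants. We then determine when they describe the Symmetric Matrix Ensemble. For a non-critical even polynomial potential, the order parameters have a slowly varying thermodynamic limit if and only if the eigenvalues fill at most two intervals. We compute this limit and prove that it solves the chains.
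\end{abstract}

\section{Introduction}

Random matrix ensembles are tied to integrable lattices through the partition function which, as a function of the coupling constants, is a $\tau$-function. Hermitian matrices lead to the Toda Lattice and, for even interactions, to the Volterra Lattice, whose large size limit is the scalar Hopf hierarchy \cite{BM}. Real symmetric matrices lead to the Pfaff Lattice \cite{AHvM,AvM}, whose dispersionless limit was related to matrix models in \cite{KP}. The Lax matrix now has infinitely many non-zero diagonals, and the continuum limit involves infinitely many fields.

We consider the Symmetric Matrix Ensemble (SME) with even interactions,
\begin{equation}\label{Z}
Z_{2n}(\mathbf t)=\int_{\mathcal S_{2n}}\exp\Tr\Big(-\frac{M^2}{2}+\sum_{m\ge1}t_{2m}M^{2m}\Big)\,dM ,
\end{equation}
where $\mathcal S_{2n}$ is the space of real symmetric matrices of size $2n$. Its order parameters are the entries $w^k_n$, $k\in\mathbb Z$, $n\ge1$, of the Lax matrix, and they evolve according to the reduced even Pfaff Hierarchy. Setting $w^k_n=u^k(x)$, $x=\ve n$, $T_{2m}=\ve t_{2m}$, Benassi, Dell'Atti and Moro \cite{BDM} found that the $t_2$-flow becomes, as $\ve\to0$,
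\begin{equation}\label{chain1}
\begin{aligned}
u^k_{T_2}&=u^0(u^{k-1}+u^{k+1})_x+\big((k+2)u^{k+1}-ku^{k-1}\big)u^0_x+u^k(u^0u^1)_x, &&k<0,\\
u^0_{T_2}&=u^0(u^{-1}+u^0u^1)_x,\qquad u^1_{T_2}=u^0u^2_x+2u^2u^0_x-u^1(u^0u^1)_x,\\
u^k_{T_2}&=u^0(u^{k-1}+u^{k+1})_x+\big((k+1)u^{k+1}-(k-1)u^{k-1}\big)u^0_x-u^k(u^0u^1)_x, &&k>1.
\end{aligned}
\end{equation}
Their main result is that this chain is diagonalisable and integrable in the sense of Ferapontov and Marshall \cite{FM}. Having also computed the flows $t_4$ and $t_6$, they conjectured that for every $m$ the limit is a hydrodynamic chain
\begin{equation}\label{chain}
\bu_{T_{2m}}=A^{(2m)}(\bu)\,\bu_x .
\end{equation}

In the sequel \cite{BDM2}, which concentrates on the $t_2$-flow, the same authors computed the Gaussian initial datum. From an expansion adapted to it they derived a further integrable chain, whose Gibbons--Tsarev system they placed in the classification of \cite{OS}. At the lattice level, Carpentier and Dell'Atti \cite{CD} identified the even Pfaff Hierarchy with the anti-diagonal flows of the 2D Toda hierarchy, and showed that it contains the C-Toda hierarchy of Krichever and Zabrodin \cite{KZ}. Takebe and Zabrodin \cite{TZ} studied the dispersionless C-Toda hierarchy and its L\"owner equation. As we shall see, this hierarchy governs half of the fields in \eqref{chain}. We are not aware of an earlier proof of the conjecture.

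In this paper we prove the conjecture (Theorem \ref{th:limit}) and find the matrices in closed form (Theorem \ref{th:poly}):
\begin{equation}\label{poly}
A^{(2m)}=\sum_{j=1}^m 2j\,[\ell^m]_j\;\mathsf T_j\Big(\frac{A^{(2)}}{2u^0}\Big),\qquad
\ell=\Big(1+\sum_{k\ge1}u^kp^{-k}\Big)\sum_{k\ge0}u^{-k}p^{1-k}.
\end{equation}
Here $\mathsf T_j$ is the Chebyshev polynomial of the first kind and $[\,\cdot\,]_j$ is the coefficient of $p^j$. Every chain \eqref{chain} is diagonalisable (Proposition \ref{pr:H}), Hamiltonian (Proposition \ref{pr:Ham}) and integrable by hydrodynamic reductions (Theorem \ref{th:red}). The reductions are governed by the classical Gibbons--Tsarev system of the Benney chain \cite{GT}, supplemented by three auxiliary fields.

The passage from the lattice to \eqref{chain} is a Taylor expansion, and it presupposes that the $w^k_n$ vary slowly with $n$. We therefore ask whether the order parameters of \eqref{Z} really do so. Theorem \ref{th:SME} gives the answer for every even polynomial potential away from critical points. The limit exists if and only if the limiting spectrum consists of one or two intervals, and it is then an explicit solution of the chains. Asymptotics of the underlying skew-orthogonal polynomials were studied in \cite{Ey,Gh,BG}. As in \cite{Ey,BG} we represent these polynomials as matrix averages, and our analytic input is the fluctuation theorem of \cite{Jo,Sh,BG}. What we add is the closed form of the limiting Lax matrix, its relation to the chains, and the converse statement.

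Section \ref{s:pfaff} recalls the hierarchy and puts it in block form. Section \ref{s:limit} derives the chains and Section \ref{s:int} establishes their integrability. Section \ref{s:SME} treats the order parameters of the ensemble, and Section \ref{s:end} contains concluding remarks. The asymptotic calculations are collected in two appendices.

\section{Symmetric Matrix Ensemble and the reduced even Pfaff Hierarchy}\label{s:pfaff}

We recall some facts from \cite{AHvM,AvM,BDM}. Let $\varpi(z)=\exp(-z^2/2+\sum t_{2m}z^{2m})$, with finitely many non-zero couplings chosen so that $\varpi$ is integrable, and let
\[
\langle f,g\rangle=\frac12\iint f(y)g(z)\sgn(z-y)\,\varpi(y)\varpi(z)\,dy\,dz .
\]
There are unique monic polynomials $\pi_j$, of degree $j$ and of the parity of $j$, such that $\langle\pi_{2i},\pi_{2j+1}\rangle=h_i\delta_{ij}$. One has $h_i>0$ and \cite{AHvM,Ey}
\begin{equation}\label{heine}
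\pi_{2i}(z)=\E_{2i}\det(z-M),\qquad \pi_{2i+1}(z)=\E_{2i}\big[(z+\Tr M)\det(z-M)\big],
\end{equation}
where $\E_{2i}$ is the average over the ensemble of size $2i$. Put $q_{2i}=h_i^{-1/2}\pi_{2i}$ and $q_{2i+1}=h_i^{-1/2}\pi_{2i+1}$. The Lax matrix $L$ represents multiplication by $z$ in this basis:
\begin{equation}\label{rec}
zq_{2i}=q_{2i+1}+\sum_{k=1}^{i}w^k_{i+1-k}\,q_{2(i-k)+1},\qquad
zq_{2i+1}=w^0_{i+1}q_{2i+2}+\sum_{k=1}^{i+1}w^{-k}_{i+2-k}\,q_{2(i+1-k)} .
\end{equation}
In particular $w^0_i=(h_i/h_{i-1})^{1/2}$. The reduced even Pfaff Hierarchy is
\begin{equation}\label{lax}
\partial_{t_{2m}}L=\big[-(L^{2m})_{\mathfrak t},L\big],\qquad
X_{\mathfrak t}=X_--JX_+^\top J+\tfrac12\big(X_0-JX_0^\top J\big).
\end{equation}
Here $X_\pm$, $X_0$ are the strictly upper, strictly lower and diagonal parts of $X$ with respect to $2\times2$ blocks, and $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Until Section \ref{s:SME} we regard \eqref{lax} as a system for arbitrary variables $w^k_n$.

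Following the identification with 2D Toda in \cite{CD}, we separate the two parities. Let $(Sf)_n=f_{n+1}$ and let $w^k$ be the diagonal matrix with entries $w^k_n$. Listing the even indices first, we have
\[
L=\begin{pmatrix}0&\hat a\\ \hat b&0\end{pmatrix},\qquad
\hat a=1+\sum_{k\ge1}S^{-k}w^k,\qquad \hat b=w^0S+\sum_{k\ge1}S^{1-k}w^{-k}.
\]
Then $L^{2m}=\mathrm{diag}(L_1,L_2)$, with $L_1=(\hat a\hat b)^m$ and $L_2=(\hat b\hat a)^m$. Since $J\,\mathrm{diag}(X_1,X_2)^\top J=-\mathrm{diag}(X_2^\top,X_1^\top)$, we find
\[
L^{2m}-(L^{2m})_{\mathfrak t}=\mathrm{diag}(\hat H,-\hat H^\top),\qquad
\hat H=(L_1)_+-(L_2)_+^\top+\tfrac12(L_1-L_2)_0 ,
\]
where the subscripts now denote the ordinary triangular parts. Hence \eqref{lax} reads
\begin{equation}\label{block}
\partial_{t_{2m}}\hat a=[\hat H,\hat a]+\hat a\hat K,\qquad
\partial_{t_{2m}}\hat b=[\hat H,\hat b]-\hat K\hat b,
\end{equation}
where
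\begin{equation}\label{K}
\hat K=\hat H+\hat H^\top=\Delta_++\Delta_0+\Delta_+^\top,\qquad
\Delta=L_1-L_2=\big[\hat a,\hat b(\hat a\hat b)^{m-1}\big].
\end{equation}
Every term in \eqref{block} thus contains a commutator. This is the reason why the conjecture holds.

\section{Continuum limit of the higher flows}\label{s:limit}

\begin{definition}[\cite{FM}]
A chain $\bu_T=A(\bu)\bu_x$ is of class $C$ if only finitely many entries in any row of $A$ are non-zero, and every entry involves only finitely many of the $u^k$.
\end{definition}

We work with Laurent series in $p^{-1}$ and write
\[
s=p+p^{-1},\qquad D=p\,\partial_p,\qquad \{f,g\}=(Df)\,g_x-f_x\,(Dg).
\]
A Laurent polynomial is called symmetric or antisymmetric according to its behaviour under $p\to1/p$. Let
\[
\Pi_+f=[f]_0+\sum_{j\ge1}[f]_j(p^j+p^{-j}),\qquad \Pi_-f=\sum_{j\ge1}[f]_j(p^j-p^{-j}).
\]
Thus $\Pi_+f$ is the only symmetric Laurent polynomial with $f-\Pi_+f=O(p^{-1})$, and $\Pi_-f$ is the only antisymmetric one with $f-\Pi_-f=O(1)$. The fields are collected in the series
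\[
a=1+\sum_{k\ge1}u^kp^{-k},\qquad b=\sum_{k\ge0}u^{-k}p^{1-k},\qquad \ell=ab,\qquad \phi=\log a .
\]

\begin{theorem}\label{th:limit}
Let $m\ge1$. The substitution $w^k_{n+j}=u^k(x+j\ve)$, $T_{2m}=\ve t_{2m}$ turns \eqref{lax} into $\bu_{T_{2m}}=A^{(2m)}(\bu)\bu_x+O(\ve)$, where $A^{(2m)}$ is of class $C$ and has polynomial entries. The limiting chain is
\begin{equation}\label{ab}
a_{T_{2m}}=\{H_m,a\}+K_ma,\qquad b_{T_{2m}}=\{H_m,b\}-K_mb,
\end{equation}
with $H_m=\Pi_-\ell^m$ and $K_m=\Pi_+\{\phi,\ell^m\}$.
\end{theorem}

\begin{proof}
The matrices $\hat H$ and $\hat K$ have at most $m$ diagonals on each side of the main one. So \eqref{block} expresses $\partial_{t_{2m}}w^k_n$ as a polynomial in finitely many $w^l_{n+j}$, which for large $n$ does not depend on $n$. We may therefore compute with operators $\hat f=\sum_{j\le j_0}f_j(x,\ve)S^j$, where $S$ shifts $x$ by $\ve$ and each $f_j$ is a power series in $\ve$ whose coefficients are differential polynomials in $\bu$.

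Call $f=\sum f_j(x,0)p^j$ the symbol of $\hat f$. The symbol of a product is the product of the symbols, and transposing a banded operator replaces $p$ by $1/p$. From
\[
[f_iS^i,g_jS^j]=\ve\,(i f_i\,\partial_xg_j-j g_j\,\partial_xf_i)S^{i+j}+O(\ve^2)
\]
we see that $\ve^{-1}[\hat f,\hat g]$ is an operator of the same kind, with symbol $\{f,g\}$.

Both $L_1$ and $L_2$ have symbol $\ell^m$, so $\hat H$ has symbol $H_m$. By \eqref{K}, the operator $\ve^{-1}\Delta$ has symbol $\{a,b\ell^{m-1}\}=\{\phi,\ell^m\}$, so $\ve^{-1}\hat K$ has symbol $K_m$. Dividing \eqref{block} by $\ve$ and taking symbols gives \eqref{ab}. Each coefficient of the right-hand sides of \eqref{ab} is a finite sum of terms that are polynomial in $\bu$ and homogeneous linear in $\bu_x$.
\end{proof}

For $m=1$ we have $H_1=u^0(p-p^{-1})$ and $K_1=-(u^0u^1)_x$, and the coefficients of \eqref{ab} give \eqref{chain1}. In the variables $\ell,\phi$ the chains read
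\begin{equation}\label{lphi}
\ell_{T_{2m}}=\{H_m,\ell\},\qquad \phi_{T_{2m}}=\{H_m,\phi\}+\Pi_+\{\phi,\ell^m\}.
\end{equation}
The first equation is the dispersionless C-Toda hierarchy \cite{TZ}, and the second is linear in $\phi$.

Assume from now on that $u^0\ne0$. We describe a tangent vector $\delta\bu$, that is an arbitrary sequence $(\delta u^k)$, by the pair $(\psi,\chi)\in\mathbb C[[p^{-1}]]\oplus p^{-1}\mathbb C[[p^{-1}]]$ defined by
\begin{equation}\label{frame}
\delta\ell=\psi\,D\ell,\qquad \delta\phi=\psi\,D\phi+\chi .
\end{equation}
This is a bijection, and in either direction each component depends on finitely many components. For a symmetric Laurent polynomial $G$, put
\[
\mathcal M_G(\psi,\chi)=\big(G\psi-\Pi_-(G\psi),\;G\chi-\Pi_+(G\chi)\big).
\]
This is multiplication by $G$ on Laurent series, taken modulo antisymmetric Laurent polynomials in the first component and modulo symmetric ones in the second. Both subspaces are stable under multiplication by $G$. Hence $\mathcal M_{GG'}=\mathcal M_G\mathcal M_{G'}$.

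\begin{theorem}\label{th:poly}
We have $A^{(2m)}=\mathcal M_{G_m}$, where $G_m=DH_m=\sum_{j=1}^mj[\ell^m]_j(p^j+p^{-j})$. Consequently \eqref{poly} holds.
\end{theorem}

\begin{proof}
The vector $A^{(2m)}\delta\bu$ is obtained by replacing $\partial_x$ by $\delta$ in \eqref{lphi}. Let $g=D(\ell^m)$, so that $\delta(\ell^m)=g\psi$ and $G_m=\Pi_+g$. The two right-hand sides become
\[
G_m\delta\ell-\Pi_-(g\psi)D\ell,\qquad G_m\delta\phi-\Pi_-(g\psi)D\phi-\Pi_+(g\chi).
\]
By \eqref{frame}, this is the pair $\big(G_m\psi-\Pi_-(g\psi),\,G_m\chi-\Pi_+(g\chi)\big)$. Since $g-G_m=O(p^{-1})$, we may replace $g$ by $G_m$ under both projections. Finally, $G_1=u^0s$ and $p^j+p^{-j}=2\mathsf T_j(s/2)$, which gives \eqref{poly}.
\end{proof}

For example, $A^{(4)}=2(A^{(2)})^2+2(u^{-1}+u^0u^1)A^{(2)}-4(u^0)^2$.

The equation $\mathcal M_s(\psi,\chi)=\xi(\psi,\chi)$ says that $(s-\xi)\psi$ is an antisymmetric Laurent polynomial and that $(s-\xi)\chi$ is a symmetric one. Comparing degrees, we find that its solutions are
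\begin{equation}\label{eig}
\psi=c_1\,\frac{p-p^{-1}}{s-\xi},\qquad \chi=\frac{c_2}{s-\xi},\qquad c_1,c_2\in\mathbb C .
\end{equation}
By Theorem \ref{th:poly} these are eigenvectors of every $A^{(2m)}$, with eigenvalue $G_m|_{s=\xi}$.

\section{Integrability of the hydrodynamic chains}\label{s:int}

The Nijenhuis and Haantjes tensors of a class $C$ matrix $A$ are
\begin{align*}
\mathcal N(X,Y)&=[AX,AY]-A[AX,Y]-A[X,AY]+A^2[X,Y],\\
\mathcal H(X,Y)&=\mathcal N(AX,AY)-A\mathcal N(AX,Y)-A\mathcal N(X,AY)+A^2\mathcal N(X,Y).
\end{align*}
Each component of either tensor is a bilinear form in finitely many components of $X$ and $Y$.

\begin{definition}[\cite{FM}]
A chain of class $C$ is diagonalisable if $\mathcal H=0$. It is integrable if, for every $N$, it has reductions $\bu=\bu(R^1,\dots,R^N)$ to semi-Hamiltonian systems $R^i_T=\lambda^i(R)R^i_x$.
\end{definition}

\begin{proposition}\label{pr:H}
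Every chain \eqref{chain} is diagonalisable.
\end{proposition}

\begin{proof}
Let $X_1,X_2$ be the vector fields given by \eqref{frame} and \eqref{eig} with constant parameters, and with $\xi=\xi_1,\xi_2$ respectively. Let $\lambda_1,\lambda_2$ be their eigenvalues for $A=A^{(2m)}$, and put $Q=(A-\lambda_1)(A-\lambda_2)$. Then $\mathcal N(X_1,X_2)$ equals $Q[X_1,X_2]$ plus a combination of $X_1$ and $X_2$. Therefore
\[
\mathcal H(X_1,X_2)=Q\,\mathcal N(X_1,X_2)=Q^2[X_1,X_2].
\]
By \eqref{frame}, the field $[X_1,X_2]$ corresponds to the pair
\[
\big(\psi_2D\psi_1-\psi_1D\psi_2,\;\psi_2D\chi_1-\psi_1D\chi_2\big).
\]
The operator $D$ exchanges symmetry and antisymmetry. So multiplication by $(s-\xi_1)^2(s-\xi_2)^2$ turns the first entry into an antisymmetric Laurent polynomial and the second into a symmetric one. As $s-\xi_i$ divides $G_m-\lambda_i$, Theorem \ref{th:poly} gives $Q^2[X_1,X_2]=0$.

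The coefficient of $p^{-j}$ in $(p-p^{-1})/(s-\xi)$, and that of $p^{-j-1}$ in $1/(s-\xi)$, are polynomials in $\xi$ of degree exactly $j$. Hence a linear form in finitely many components that vanishes on all the vectors \eqref{eig} is zero. It follows that $\mathcal H=0$.
\end{proof}

The chains have a Hamiltonian structure similar to the one found by Kupershmidt and Manin for the Benney chain \cite{KuM}. Write $\phi=\sum_{k\ge1}\phi_kp^{-k}$ and $\beta=\log(b/p)=\sum_{k\ge0}\beta_kp^{-k}$. For a local functional $\mathcal F$, let $\mathcal F_\phi=\sum_{k\ge1}(\delta\mathcal F/\delta\phi_k)(p^k-p^{-k})$, and define $\mathcal F_\beta$ by the same sum with $\beta_k$ in place of $\phi_k$.

\begin{proposition}\label{pr:Ham}
The formula
\[
\{\mathcal F,\mathcal G\}_*=\int\Big(\big[\phi\{\mathcal F_\phi,\mathcal G_\phi\}+\beta\{\mathcal F_\beta,\mathcal G_\beta\}-\mathcal F_\beta\,\partial_x\mathcal G_\beta\big]_0+\frac{\delta\mathcal F}{\delta\beta_0}\,\partial_x\frac{\delta\mathcal G}{\delta\beta_0}\Big)dx
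\]
defines a Poisson bracket. The $m$-th chain is the Hamiltonian flow of $I_m=\frac1m\int[\ell^m]_0\,dx$. The $I_m$ are in involution, so the chains commute.
\end{proposition}

\begin{proof}
The antisymmetric Laurent polynomials with $x$-dependent coefficients form a Lie algebra $\mathfrak g$ under $\{\cdot,\cdot\}$. Since $[\{f,g\}]_0=\partial_x[g\,Df]_0$, the pairing $(f,g)=\int[fg]_0\,dx$ is invariant. The map $\partial_x$ is a skew derivation, so $(f,\partial_xg)$ is a $2$-cocycle. The bracket is thus a direct sum of three Poisson brackets: the Lie--Poisson bracket of $\mathfrak g$ in the $\phi_k$, its central extension in the $\beta_k$ with $k\ge1$, and the constant bracket $\partial_x$ in $\beta_0$.

From $\ell=pe^{\phi+\beta}$ we get $(I_m)_\phi=(I_m)_\beta=H_m$ and $\delta I_m/\delta\beta_0=[\ell^m]_0$. By \eqref{ab},
\[
\phi_{T_{2m}}=\{H_m,\phi\}+K_m,\qquad \beta_{T_{2m}}=\{H_m,\beta\}-\partial_xH_m-K_m .
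\]
Pair these equations with $\mathcal F_\phi$ and $\mathcal F_\beta$. The symmetric polynomial $K_m$ drops out, and invariance gives the first three terms of $\{\mathcal F,I_m\}_*$. For the last term, note that $\ell^m-H_m=[\ell^m]_0+O(p^{-1})$, so that
\[
\partial_{T_{2m}}\beta_0=\big[\{H_m-\ell^m,\log\ell\}\big]_0=\partial_x[\ell^m]_0 .
\]
Finally, $\partial_{T_{2m}}[\ell^l]_0=[\{H_m,\ell^l\}]_0$ is a total derivative, so $\{I_l,I_m\}_*=0$.
\end{proof}

We turn to the reductions, and write $\partial_i=\partial/\partial R^i$. A map $\bu(R)$ reduces \eqref{chain1} to $R^i_{T_2}=\lambda^iR^i_x$ exactly when $A^{(2)}\partial_i\bu=\lambda^i\partial_i\bu$. Put $v=u^0u^1$. By \eqref{eig}, with the constants fixed by the leading coefficients, this condition is
\begin{equation}\label{loew}
\partial_i\ell=\frac{(p-p^{-1})\,\partial_iu^0}{u^0s-\lambda^i}\,D\ell,\qquad
\partial_i\phi=\frac{(p-p^{-1})\,\partial_iu^0\,D\phi+\partial_iv}{u^0s-\lambda^i}.
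\end{equation}
The first equation is the symmetric L\"owner equation of \cite{TZ}. To treat all components of \eqref{loew} at once, set
\[
c=[\ell]_0,\qquad r_\pm=c\pm2u^0,\qquad \zeta=u^0s+c,\qquad \zeta^i=\lambda^i+c,
\]
and re-expand $\ell=\zeta+U\zeta^{-1}+\dots$ and $\phi=v\zeta^{-1}+\dots$. The quantities $r_\pm$ and the coefficients of these two series are coordinates equivalent to $\bu$. We have $D=u^0(p-p^{-1})\partial_\zeta$ and $\partial_i|_p=\partial_i|_\zeta+(s\,\partial_iu^0+\partial_ic)\partial_\zeta$. At fixed $\zeta$, the first equation in \eqref{loew} therefore becomes
\[
\partial_i\ell=\Big(\lambda^i\partial_i\log u^0-\partial_ic+\frac{\big((\lambda^i)^2-4(u^0)^2\big)\partial_i\log u^0}{\zeta-\zeta^i}\Big)\partial_\zeta\ell .
\]
Its terms of order $\zeta^0$ and $\zeta^{-1}$ are
\begin{equation}\label{cU}
\partial_ic=\lambda^i\partial_i\log u^0,\qquad \partial_iU=\big((\lambda^i)^2-4(u^0)^2\big)\partial_i\log u^0 .
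\end{equation}
Call a reduction generic if the $\lambda^i$ are distinct and all $\partial_iU\ne0$. Then \eqref{loew} is equivalent to
\begin{equation}\label{chordal}
\partial_ir_\pm=\frac{\partial_iU}{\zeta^i-r_\pm},\qquad \nabla_i\ell=0,\qquad \nabla_i\phi=\frac{\partial_iv}{\zeta-\zeta^i},
\qquad\text{where }\ \nabla_i=\partial_i-\frac{\partial_iU}{\zeta-\zeta^i}\partial_\zeta .
\end{equation}
The conditions $[\nabla_i,\nabla_j]=0$ and $\nabla_i\nabla_j\phi=\nabla_j\nabla_i\phi$ require, for $f=U$ and $f=v$ respectively, that
\[
\nabla_j\frac{\partial_if}{\zeta-\zeta^i}=\frac{\partial_i\partial_jf}{\zeta-\zeta^i}+\frac{\partial_if}{(\zeta-\zeta^i)^2}\Big(\partial_j\zeta^i+\frac{\partial_jU}{\zeta-\zeta^j}\Big)
\]
be symmetric in $i\ne j$. Comparing the double poles, and then the simple poles, we see that this holds if and only if
\begin{equation}\label{GT}
\partial_j\zeta^i=\frac{\partial_jU}{\zeta^j-\zeta^i},\qquad
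\partial_i\partial_jU=\frac{2\,\partial_iU\,\partial_jU}{(\zeta^i-\zeta^j)^2},\qquad
\partial_i\partial_jv=\frac{\partial_iU\,\partial_jv+\partial_jU\,\partial_iv}{(\zeta^i-\zeta^j)^2}.
\end{equation}

The first two equations are the Gibbons--Tsarev system of the Benney chain. It is in involution, its solutions depend on $2N$ functions of one variable, and the speeds $\zeta^i$ are semi-Hamiltonian \cite{GT}. The third is the equation for the conserved densities of $R^i_T=\zeta^iR^i_x$, so its solutions depend on $N$ further functions \cite{Ts}. Given a solution of \eqref{GT}, the equations for $r_\pm$ are compatible because the $\nabla_i$ commute, and we choose initial values distinct from each other and from the $\zeta^i$. The remaining coefficients of $\ell$ and $\phi$ then follow from \eqref{chordal} by successive quadratures.

It remains to check the semi-Hamiltonian property of the $\lambda^i$. Equations \eqref{cU} and \eqref{GT} give
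\[
\partial_j\lambda^i=\frac{\lambda^i\lambda^j-4(u^0)^2}{\lambda^j-\lambda^i}\,\partial_j\log u^0 ,
\]
in agreement with \cite{BDM}. Cross-differentiating the first equation in \eqref{cU}, we obtain
\[
\frac{\partial_j\lambda^i}{\lambda^j-\lambda^i}=\frac12\,\partial_j\log\big(\partial_i\log u^0\big).
\]
So the $R^k$-derivative of the left-hand side is symmetric in $j,k\neq i$, which is the required property.

By Theorem \ref{th:poly}, the same map $\bu(R)$ reduces every higher chain to diagonal form. The reduced flows commute by Proposition \ref{pr:Ham}, because the eigenvectors $\partial_i\bu$ are independent. Their speeds therefore have the same quotients $\partial_j\lambda^i/(\lambda^j-\lambda^i)$ wherever they are distinct \cite{Ts}. We have proved the following.

\begin{theorem}\label{th:red}
Every chain \eqref{chain} is integrable. For each $N$, the generic reductions of \eqref{chain1} are exactly those given by \eqref{chordal} and \eqref{GT}. Each of them is a reduction of the whole hierarchy, with characteristic speeds
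\[
\lambda^i_m=\sum_{j=1}^m2j\,[\ell^m]_j\,\mathsf T_j\big(\lambda^i/2u^0\big).
\]
\end{theorem}

\section{Thermodynamic limit of the order parameters}\label{s:SME}

Let $V(z)=z^2/2-\sum_{m=1}^dT_{2m}z^{2m}$ have degree $2d$ and positive leading coefficient, and take $\varpi=e^{-V/\ve}$. This is the ensemble \eqref{Z} with $t_2=\frac12+(T_2-\frac12)/\ve$ and $t_{2m}=T_{2m}/\ve$ for $m>1$, so that $\partial_{t_{2m}}=\ve\partial_{T_{2m}}$. We fix $x>0$, put $\ve=x/n$ and let $n\to\infty$.

The limiting eigenvalue distribution is the probability measure $\mu$ that minimises the energy $\int(V/x)\,d\mu-\iint\log|y-z|\,d\mu\,d\mu$. Its support $\Sigma$ consists of $\nu$ intervals, with endpoints $e_1<\dots<e_{2\nu}$. The function $W(z)=\int(z-y)^{-1}d\mu(y)$ satisfies
\begin{equation}\label{Y}
Y(z):=z\big(2xW(z)-V'(z)\big)=zB(z)\prod_{i=1}^{2\nu}(z-e_i)^{1/2}
\end{equation}
for a polynomial $B$. The pair $(V,x)$ is \emph{regular} if $B$ has no zeros on $\Sigma$ and $V/x-2\int\log|\cdot-y|\,d\mu(y)$ attains its minimum only on $\Sigma$. For a given $V$ this fails for at most countably many $x$. The regular pairs form an open set, on which $\nu$ is locally constant and the endpoints are smooth \cite{KM,BB}.

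If $\nu\le2$, then $\Sigma=\{z\in\mathbb R: r_-\le z^2\le r_+\}$, with $r_-=0$ when $\nu=1$.

\begin{theorem}\label{th:SME}
Let $(V,x)$ be regular. The limits $u^k=\lim_{n\to\infty}w^k_{n+j}$ exist for all $k,j\in\mathbb Z$ and are independent of $j$ if and only if $\nu\le2$. In that case
\begin{equation}\label{sol}
\begin{gathered}
u^0=\tfrac14(r_+-r_-),\qquad u^k=2\quad(k\ge1),\\
u^{-1}=r_-,\qquad u^{-2}=-u^0-2r_-,\qquad u^{-k}=2(-1)^{k-1}r_-\quad(k\ge3),
\end{gathered}
\end{equation}
and $\bu(x,T_2,\dots,T_{2d})$ solves the chains \eqref{chain} for $m=1,\dots,d$.
\end{theorem}

Below, Laurent series in $z^{-1}$ converge coefficient by coefficient. Suppose that a convergent sequence of series is expanded in terms of convergent monic series of distinct degrees. Then the expansion coefficients converge, since they are determined one at a time starting from the top degree. We call this \emph{triangularity}. The next lemma is proved in the appendices.

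\begin{lemma}\label{lem}
Let $(V,x)$ be regular and $j\in\mathbb Z$.
\begin{enumerate}
\item[(i)] $\ve z\,\pi_{2n+j}'/\pi_{2n+j}\to2xzW(z)$.
\item[(ii)] Let $\nu\le2$, $u=\frac14(r_+-r_-)$ and $c=\frac12(r_++r_-)$. Define $p\sim z^2/u$ by $z^2=u(p+p^{-1})+c$. Then
\[
\frac{\pi_{2n+j+2}}{\pi_{2n+j}}\to up,\qquad \frac{\pi_{2n+2j+1}}{\pi_{2n+2j}}\to z\,\frac{p-1}{p+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:SME}]
\emph{Step 1: string equations.} As in \cite{AvM}, we use the operators $\mathcal D_kf=\ve\varpi^{-1}(z^{2k+1}f\varpi)'$, $k\ge0$. They preserve parity and raise degrees by $2(k+d)$. Integration by parts gives $\langle\mathcal D_kf,g\rangle=\ve\int z^{2k+1}fg\,\varpi^2dz=-\langle f,\mathcal D_kg\rangle$. Fix $k$, and write $\mathcal D_k\pi_{2i}=\sum_l\alpha_{il}\pi_{2l}$ and $\mathcal D_k\pi_{2i+1}=\sum_l\tilde\alpha_{il}\pi_{2l+1}$. Then
\begin{equation}\label{string}
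\alpha_{i,i-j}=-\tilde\alpha_{i-j,i}\;h_i/h_{i-j}.
\end{equation}
Suppose now that $\pi_{2n+j+2}/\pi_{2n+j}$ converges, for every $j$, to one and the same series $P=z^2+O(1)$. Expand
\[
z^{2k}Y=\sum_{j\le k+d}y_{kj}P^j,\qquad y_{k,k+d}\ne0 .
\]
By Lemma \ref{lem}(i), $\mathcal D_k\pi_{2n+j}/\pi_{2n+j}\to z^{2k}Y$. By triangularity, for $i-n$ and $j$ fixed,
\begin{equation}\label{alim}
\alpha_{i,i+j}\to y_{kj},\qquad \tilde\alpha_{i,i+j}\to y_{kj}.
\end{equation}

\emph{Step 2: necessity.} Assume that the limits $u^k$ exist and do not depend on $j$. Applying \eqref{rec} twice gives $z^2\pi_l=\pi_{l+2}+\sum_{k\ge0}c_{lk}\pi_{l-2k}$, where $c_{lk}\to(u^0)^k[ab]_{-k}$ for $l-2n$ fixed, of either parity. The ratios $P_l=\pi_{l+2}/\pi_l$ satisfy
\[
P_l=z^2-\sum_{k\ge0}c_{lk}\,(P_{l-2}\cdots P_{l-2k})^{-1}.
\]
By descending induction on the power of $z$, each coefficient of $P_l$ has a limit independent of $l-2n$. So Step 1 applies. Since $h_i/h_{i-j}\to(u^0)^{2j}$, equations \eqref{string} and \eqref{alim} give $y_{k,-j}=-(u^0)^{2j}y_{kj}$ for $j\ge0$. With $\tilde P=(u^0)^2/P$, this means that
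\[
z^{2k}Y=\sum_{j=1}^{k+d}y_{kj}(P^j-\tilde P^j)=(P-\tilde P)\,B_k(P+\tilde P)
\]
for non-zero polynomials $B_k$. Thus $z^2=(B_1/B_0)(P+\tilde P)$, and $(B_1/B_0)^kB_0=B_k$ is a polynomial for every $k$. Hence $B_1/B_0$ is a polynomial, and comparing leading terms gives $z^2=P+\tilde P+c$ for a constant $c$. Therefore
\[
Y^2=B_0(z^2-c)^2\,\big((z^2-c)^2-4(u^0)^2\big).
\]
By \eqref{Y}, each $e_i$ is a zero of $Y^2$ of odd order, so it is a zero of the last factor. That factor is a quartic, and so $\nu\le2$.

\emph{Step 3: sufficiency.} Let $\nu\le2$. By Lemma \ref{lem}(ii), Step 1 applies with $P=up$. The series $Y$ is even in $z$, so \eqref{Y} gives
\begin{equation}\label{Yp}
Y=\tilde B(z^2)\sqrt{(z^2-r_+)(z^2-r_-)}=\tilde B(us+c)\,u(p-p^{-1})
\end{equation}
for a polynomial $\tilde B$, with $\tilde B(0)=0$ if $\nu=2$. Thus $z^{2k}Y$ is an antisymmetric Laurent polynomial in $p$, that is, $y_{k,-j}=-u^{2j}y_{kj}$. Taking $j=k+d$ in \eqref{string} and \eqref{alim}, we get $h_i/h_{i-k-d}\to u^{2(k+d)}$. The quotient of the cases $k=1$ and $k=0$ gives $w^0_{n+j}\to u$ for every $j$. Lemma \ref{lem}(ii) now yields
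\[
\frac{q_{2n+2j}}{q_{2n}}\to p^j,\qquad \frac{q_{2n+2j+1}}{q_{2n}}\to z\,\frac{p-1}{p+1}\,p^j .
\]
Divide \eqref{rec} by $q_{2n}$ and use triangularity. All the $w^k_{n+j}$ converge, and their limits are the coefficients of
\begin{equation}\label{absol}
a=\frac{p+1}{p-1},\qquad b=(us+c)\,\frac{p-1}{p+1}=u(p-p^{-1})+r_-\frac{p-1}{p+1}.
\end{equation}
This is \eqref{sol}.

\emph{Step 4: evolution.} For \eqref{absol} we have $\ell=us+c$, $v=2u$ and $(p-p^{-1})D\phi=-2$. Also $\partial\ell/\partial r_\pm=\pm\frac14(s\pm2)$. So \eqref{loew} holds with Riemann invariants $r_\pm$ and speeds $\pm2u$. Hence $\partial\bu/\partial r_\pm$ is an eigenvector of $A^{(2m)}$, with eigenvalue
\[
\lambda_m^\pm=G_m|_{p=\pm1}=mu\big[(s\pm2)\ell^{m-1}\big]_0 .
\]
The last equality holds because $D(\ell^m)=mu(p-p^{-1})\ell^{m-1}$, so that the sum defining $G_m$ telescopes. It remains to prove that $\partial_{T_{2m}}r_\pm=\lambda^\pm_m\partial_xr_\pm$.

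Write $V(z)=\mathcal V(z^2)$, so that $Y=2x-2\ell\,\mathcal V'(\ell)+O(p^{-1})$. By \eqref{Yp} we have $[Y]_0=0$, and also $[Y/\ell]_0=0$ if $\nu=2$. Thus $[\ell\,\mathcal V'(\ell)]_0=x$, and $[\mathcal V'(\ell)]_0=0$ if $\nu=2$. Put
\[
\Phi_\pm=\big[(\ell-r_\mp)\mathcal V'(\ell)\big]_0=u\big[(s\pm2)\mathcal V'(\ell)\big]_0 .
\]
Then $\Phi_+=x$ in both cases, and $\Phi_-=x$ if $\nu=2$. Moreover $\partial\Phi_\pm/\partial T_{2m}=-\lambda^\pm_m$ at fixed $r_\pm$. The constant term of $D\big((p-p^{-1})\mathcal V'(\ell)\big)=s\mathcal V'+u(s^2-4)\mathcal V''$ vanishes, and this gives $\partial\Phi_\pm/\partial r_\mp=-\frac12[\mathcal V'(\ell)]_0$. This is zero if $\nu=2$, while $r_-\equiv0$ if $\nu=1$. Differentiating $\Phi_\pm=x$, with the upper sign only if $\nu=1$, we obtain
\[
\frac{\partial\Phi_\pm}{\partial r_\pm}\,\partial_xr_\pm=1,\qquad \frac{\partial\Phi_\pm}{\partial r_\pm}\,\partial_{T_{2m}}r_\pm=\lambda^\pm_m ,
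\]
and the claim follows.
\end{proof}

\section{Concluding remarks}\label{s:end}

The chains \eqref{chain} have reductions in any number of components, but the SME selects very special ones. In the one-cut phase $\lambda_m^+=m\binom{2m}{m}(u^0)^m$, so the order parameters follow the Hopf hierarchy, as they do for Hermitian matrices \cite{BM}. In the two-cut phase they follow a two-component reduction, whose Riemann invariants are the squared endpoints of the spectrum. With three or more cuts they have no slowly varying limit, and an averaged description is needed.

Theorem \ref{th:SME} asserts convergence at each regular point $(x,T)$. We have not treated critical couplings, where double scaling limits are expected, or odd interactions, for which the block form \eqref{block} is not available.

\appendix
\section{Averages of the characteristic polynomial}\label{A}

Let $\E$ denote the average over the ensemble of size $2n$ with $\ve=x/n$, and put $X_f=\Tr f(M)-2n\int f\,d\mu$. For smooth $f$, let $\rho_f$ be the signed measure on $\Sigma$ that has zero mass on each interval and makes $f+\int\log|\cdot-y|\,d\rho_f(y)$ constant on each interval. The form $C(f,g)=\int g\,d\rho_f$ is symmetric.

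If $\nu=2$, let $\eta$ be the odd measure on $\Sigma$ with density proportional to $\sgn(y)\,|(y^2-r_+)(y^2-r_-)|^{-1/2}$ and mass $1$ on the right interval. Its logarithmic potential is constant on each interval. Put
\[
E=-\iint\log|y-z|\,d\eta\,d\eta>0,\qquad \theta(\Omega)=\sum_{k\in\mathbb Z}e^{-Ek^2/2+k\Omega}.
\]
If $\nu=1$, put $\eta=0$ and $\theta=1$. We use three known results, valid for regular $(V,x)$.
\begin{enumerate}
\item[(a)] For real $f\in C_c^\infty(\mathbb R)$, the sequence $\E e^{X_f}$ is bounded. If $\nu\le2$, it converges to
\[
e^{\mathfrak m(f)+C(f,f)/2}\;\theta\big(\textstyle\int f\,d\eta\big)/\theta(0),
\]
where $\mathfrak m$ is a linear functional. This is \cite[Theorems 1 and 2]{Sh} with $\beta=1$; see also \cite{Jo,BG}. The shifts in the theta function of \cite{Sh} vanish here because both $V$ and the matrix size are even.
\item[(b)] The probability that some eigenvalue lies outside a given neighbourhood of $\Sigma$ is exponentially small in $n$ \cite[Chapter 11]{PS}.
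\item[(c)] For any smooth potential with polynomial growth at both infinities, the logarithm of the eigenvalue integral is $-2n^2$ times the minimal energy, up to $o(n^2)$ \cite{Jo,PS}.
\end{enumerate}

We first pass from compactly supported test functions to polynomials. Let $\chi_0\in C_c^\infty$ satisfy $0\le\chi_0\le1$ and equal $1$ near $\Sigma$. Put $g=(1-\chi_0)(1+z^{2d})$ and $\Xi=\Tr g(M)$. By regularity, for small $\delta>0$ the potential $V/x-\delta g$ has the same minimiser and the same minimal energy as $V/x$. So $\E e^{\delta n\Xi}=e^{o(n^2)}$ by (c). For fixed $\sigma>0$ and large $n$, the Cauchy--Schwarz and Jensen inequalities give
\[
\E\big[e^{\sigma\Xi}\,1_{\Xi\ne0}\big]\le\mathbb P(\Xi\ne0)^{1/2}\,\big(\E e^{\delta n\Xi}\big)^{\sigma/(\delta n)},
\]
which is exponentially small by (b). Now $|\Tr((1-\chi_0)V)(M)|$ is at most a constant times $\Xi$. For a polynomial $f$, the trace $\Tr((1-\chi_0)f)(M)$ vanishes when $\Xi=0$, and is bounded by a polynomial in $n$ and $\Xi$. By (a), the variables $X_{\chi_0f}$ have bounded exponential moments of all orders. Hence, for polynomials $f_1,\dots,f_k$, inserting $\chi_0$ in all the test functions changes $\E[X_{f_1}\cdots X_{f_k}e^{jX_V/x}]$ by $o(1)$.

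The ensemble of size $2n'=2(n+j)$ with $\ve=x/n$ has weight $e^{-n'V/x}e^{jV/x}$. It is therefore the ensemble above, with $n'$ in place of $n$, tilted by $e^{jX_V/x}$. The normalising factor is bounded below, because $\E e^{jX_V/x}\,\E e^{-jX_V/x}\ge1$. It follows that in this ensemble the joint moments of the $X_f$, for polynomial $f$, are bounded. If $\nu\le2$ they converge, by (a) and uniform integrability. Since $\int V\,d\eta=0$, the limiting moments have the generating function
\begin{equation}\label{gen}
\exp\Big(\mathfrak m(f)+jC(f,V/x)+\tfrac12C(f,f)\Big)\,\theta\big(\textstyle\int f\,d\eta\big)/\theta(0).
\end{equation}

Let $f_z(y)=\log(1-y/z)$, expanded in powers of $z^{-1}$, and let $\mathrm{id}(y)=y$. By \eqref{heine} and the symmetry of $\mu$,
\[
\pi_{2n'}=e^{2n'\int\log(z-y)d\mu}\;\E_{2n'}e^{X_{f_z}},\qquad
\pi_{2n'+1}=e^{2n'\int\log(z-y)d\mu}\;\E_{2n'}\big[(z+X_{\mathrm{id}})e^{X_{f_z}}\big].
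\]
The two averages are monic series, and each of their coefficients is a finite combination of joint moments. These coefficients are bounded, which proves Lemma \ref{lem}(i).

Now let $\nu\le2$. By \eqref{gen},
\[
\pi_{2n'+2}/\pi_{2n'}\to P=\exp\int\log(z-y)\,d(2\mu+\rho_{V/x})(y).
\]
The measure $2\mu+\rho_{V/x}$ is even, and its potential is constant on each interval. So $\log|P|$ is constant on $\Sigma$, and $P\sim z^2$ at infinity. The function $up$ has the same two properties, and the maximum principle gives $P=up$.

Similarly, \eqref{gen} gives $\pi_{2n'+1}/\pi_{2n'}\to F$, where
\begin{equation}\label{F}
\begin{gathered}
F(z)=z+\Gamma(z)+\gamma\,\frac{\theta'}{\theta}\big(\Omega(z)\big),\\
\Gamma=\int\log(z-y)\,d\rho_{\mathrm{id}},\qquad \Omega=\int\log(z-y)\,d\eta,\qquad \gamma=\int y\,d\eta .
\end{gathered}
\end{equation}
There is no constant term because the ratio is odd in $z$. As $F$ does not depend on $j$, also $\pi_{2n'+3}/\pi_{2n'+1}\to up$. To finish the proof of Lemma \ref{lem}(ii) we must evaluate $F$.

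\section{Evaluation of the function $F$}\label{B}

The function $\Gamma$ is single-valued and bounded off $\Sigma$. Subscripts $\pm$ on functions denote their boundary values from above and below. If $\nu=1$, the definition of the odd measure $\rho_{\mathrm{id}}$ gives $F_++F_-=0$ on $\Sigma$.

Let $\nu=2$. By oddness, $y+\operatorname{Re}\Gamma$ takes opposite constant values on the two intervals, and so does $\operatorname{Re}\Omega$. Integrate both against $\eta$, and use $\int\operatorname{Re}\Gamma\,d\eta=\int\operatorname{Re}\Omega\,d\rho_{\mathrm{id}}=0$. On the right interval we find
\[
\Gamma_++\Gamma_-=\gamma-2z,\qquad \Omega_++\Omega_-=-E\pmod{2\pi i}.
\]
The function $\theta'/\theta$ is odd and $2\pi i$-periodic. It increases by $1$ under $\Omega\to\Omega+E$, because $\theta(\Omega+E)=e^{\Omega+E/2}\theta(\Omega)$. So its two boundary values in \eqref{F} add up to $-1$, and again $F_++F_-=0$. The same holds on the left interval by symmetry.

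The zeros of $\theta$ are simple and lie at $E/2+i\pi$ modulo $E$ and $2\pi i$. Off $\Sigma$ we have $|\operatorname{Re}\Omega|<E/2$ by the maximum principle. On each interval, $\operatorname{Im}\Omega_+(y)=\pi\,\eta((y,\infty))$ runs strictly monotonically from $0$ at the outer endpoint to $\pi$ at the inner one. Hence $\theta(\Omega)$ vanishes only at $z=\pm\sqrt{r_-}$, where it behaves like a square root. Thus $F$ is holomorphic off $\Sigma$, and is bounded except for at most inverse square root singularities at these two points.

In both cases, $F(z)\sqrt{(z^2-r_-)/(z^2-r_+)}$ has no jump across $\Sigma$ and has only removable singularities. It is $z+O(z^{-1})$ at infinity, so it equals $z$. Since $z^2-r_\pm=u(p\mp1)^2/p$, we conclude that
\[
F=z\sqrt{\frac{z^2-r_+}{z^2-r_-}}=z\,\frac{p-1}{p+1}.
\]
This completes the proof of Lemma \ref{lem}.

\end{document}
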